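\documentclass[10pt,reqno,oneside]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\dual}{2^{\ast}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\opdiv}{div}

\title[A short proof of sequential soliton resolution]{A short proof of soliton resolution along a sequence of times for the focusing energy critical wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Duyckaerts, Jia, Kenig and Merle showed that every solution of the focusing energy critical wave equation in dimension $3$, $4$ or $5$ that stays bounded in the energy space splits, along a sequence of times, into finitely many traveling waves, a radiation term and an error that vanishes in the energy norm. We give a short proof of this theorem, for both blow-up and global solutions. The solitons are found as weak limits, and the rest of the solution is handled by one linear conservation law and the small data theory. No profile decomposition for the wave equation is used, and the existence of the radiation term is obtained at the end of the proof instead of being needed at the start.
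\end{abstract}

\maketitle

\section{Introduction}

We study real solutions of
\begin{equation}\label{eq:main}
\partial_{tt}u-\Delta u=F(u):=|u|^{p-1}u,\qquad x\in\R^d,\quad d\in\{3,4,5\},
\end{equation}
where $p=\frac{d+2}{d-2}$. We write $\dual=p+1$, $a=\frac{d-2}{2}$ and $\vec u=(u,\partial_tu)$. The energy space is $\HH=\dot H^1\times L^2$, with $\|(f,g)\|_{\HH}^2=\int|\nabla f|^2+g^2$, and $S(I)$ stands for $L^p_tL^{2p}_x(\R^d\times I)$. A \emph{solution} on an interval $I$ satisfies $\vec u\in C(I,\HH)$ and belongs to $S(I')$ for every compact $I'\subset I$. A \emph{free wave} is a finite energy solution of the linear equation. We consider solutions with maximal forward interval of existence $[0,T_+)$ such that
\begin{equation}\label{eq:bounded}
\sup_{0\le t<T_+}\|\vec u(t)\|_{\HH}<\infty .
\end{equation}
Translations and dilations act isometrically on $\dot H^1$ and on $\HH$ by
\[
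T_{\lambda,c}f=\lambda^{-a}f\Big(\frac{\cdot-c}{\lambda}\Big),\qquad
T_{\lambda,c}(f,g)=\big(T_{\lambda,c}f,\ \lambda^{-1}T_{\lambda,c}g\big).
\]

The equation has many stationary solutions, that is, nonzero $Q\in\dot H^1$ with $-\Delta Q=F(Q)$; see \cite{Ding}. Each of them gives, for every $\ell\in\R^d$ with $|\ell|<1$, a \emph{traveling wave}
\[
Q_\ell(x,t)=Q\Big(x^\perp+\frac{x^\parallel-t\ell}{\sqrt{1-|\ell|^2}}\Big)=Q_\ell(x-t\ell,0),
\]
where $x^\parallel$ and $x^\perp$ are the components of $x$ parallel and orthogonal to $\ell$ (and $Q_0=Q$). Solutions satisfying \eqref{eq:bounded} can also blow up in finite time by concentrating a stationary solution \cite{KST}. Soliton resolution is the assertion that traveling waves and radiation account for the whole asymptotic behavior of such solutions.

For radial solutions the resolution holds continuously in time, by work of Duyckaerts, Kenig and Merle \cite{DKM13,DKM23} and of Jendrej and Lawrie \cite{JL}, among others. Without symmetry, Duyckaerts, Jia, Kenig and Merle \cite{DJKM} proved it along a sequence of times. Chen, Holmer and Shen have recently constructed bounded global solutions whose profiles depend on the sequence \cite{CHS1,CHS2}. For global solutions in dimension $3$, they also showed that every sequence of times has a subsequence along which a resolution holds \cite{CHS3}. That work takes the radiation theorem of \cite{DKM19} as an input and builds on the estimates of \cite{DJKM}.

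Our purpose is to give a short proof of the main theorem of \cite{DJKM}.

\begin{theorem}[Duyckaerts, Jia, Kenig, Merle]\label{th:main}
Let $u$ be a solution of \eqref{eq:main} with maximal time of existence $T_+$, satisfying \eqref{eq:bounded}.

\smallskip
\noindent{\bf Case I: $T_+<\infty$.} The singular set
\[
\mathcal S=\Big\{x_\ast\in\R^d:\ \|u\|_{L^p_tL^{2p}_x(B_\eps(x_\ast)\times[T_+-\eps,T_+))}=\infty\ \text{ for all small }\eps>0\Big\}
\]
is finite. For each $x_\ast\in\mathcal S$ there are $J\ge1$, $r_\ast>0$, $\beta\in(0,1)$, $\vec v_0\in\HH$, times $t_n\uparrow T_+$, and, for $1\le j\le J$, traveling waves $Q^j_{\ell_j}$, scales $\lambda_n^j>0$ and centers $c_n^j\in B_{\beta(T_+-t_n)}(x_\ast)$, such that
\[
\frac{\lambda_n^j}{T_+-t_n}\to0,\qquad \frac{x_\ast-c_n^j}{T_+-t_n}\to\ell_j,
\]
and
\begin{equation}\label{eq:decompI}
\vec u(t_n)=\vec v_0+\sum_{j=1}^JT_{\lambda_n^j,c_n^j}\vec Q^j_{\ell_j}(0)+o_{\HH}(1)\qquad\text{in }B_{r_\ast}(x_\ast).
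\end{equation}

\noindent{\bf Case II: $T_+=\infty$.} There are a free wave $u^L$, $J\ge0$, $\beta\in(0,1)$, times $t_n\uparrow\infty$, and, for $1\le j\le J$, traveling waves $Q^j_{\ell_j}$, scales $\lambda_n^j>0$ and centers $c_n^j\in B_{\beta t_n}$, such that $\lambda_n^j/t_n\to0$, $c_n^j/t_n\to\ell_j$, and
\begin{equation}\label{eq:decompII}
\vec u(t_n)=\vec u^L(t_n)+\sum_{j=1}^JT_{\lambda_n^j,c_n^j}\vec Q^j_{\ell_j}(0)+o_{\HH}(1).
\end{equation}
If $J=0$, then $u$ scatters.

\smallskip
In both cases, for $j\ne j'$,
\begin{equation}\label{eq:ortho}
\frac{\lambda_n^j}{\lambda_n^{j'}}+\frac{\lambda_n^{j'}}{\lambda_n^j}+\frac{|c_n^j-c_n^{j'}|}{\lambda_n^j}\to\infty .
\end{equation}
\end{theorem}

\begin{remark}
The error in \eqref{eq:decompI} is the restriction of a sequence tending to $0$ in $\HH(\R^d)$. By Hardy's inequality it also tends to $0$ in the local norm used in \cite{DJKM}. The formula for $\ell_j$ in Case I is printed in \cite{DJKM} with the opposite sign. That is the correct sign when time is reversed, as it is in their proof and in ours.
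\end{remark}

\begin{remark}\label{rk:radiation}
In Case II we also obtain, for every $A\in\R$,
\begin{equation}\label{eq:radiation}
\lim_{t\to\infty}\int_{|x|>t-A}|\nabla_{t,x}(u-u^L)|^2\,dx=0 .
\end{equation}
This is the radiation theorem of \cite{DKM19}, which the proof in \cite{DJKM} uses as an input.
\end{remark}

We now describe the proof. It keeps the three multipliers of \cite{DJKM}, which give a Morawetz estimate, a virial identity and a channel of energy, but it changes their order and most of the analysis around them.

The first observation is that the radiation need not be identified in advance. A Morawetz estimate already follows from the elementary fact that no energy remains in the regions $bt<|x|<b't$, $b>1$. We cut the multiplier off in such a region. There are then no boundary terms, and no flux or trace estimate on the light cone is needed.

Next we pick times $t_n$ by maximizing a single function, and we extract the solitons from $u(t_n)$ by the static decomposition for the Sobolev embedding. Weak limits of solutions solve the equation in the sense of distributions, and this suffices to identify each profile. It replaces the Bahouri--G\'erard decomposition \cite{BG} and the nonlinear approximation arguments of \cite[Sections 2 and 5]{DJKM}. What remains is an outgoing piece near the cone, which in the global case still contains all the radiation.

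The main point is the treatment of this piece. The dilation law for free waves is used in \cite[Section 8]{DJKM} to keep its linear evolution near the cone. We note that the same law also keeps its angular derivative small for all later times, which forces its Strichartz norm to tend to zero. This replaces the exclusion of profiles from time infinity in \cite[Section 7]{DJKM}, and it lets us follow the outgoing piece by the small data theory. In the blow-up case the piece must then vanish. In the global case a Hilbert space argument of a few lines shows that its linear evolutions form a Cauchy sequence, whose limit is $u^L$. This replaces the paper \cite{DKM19}.

Several ingredients are borrowed, although we prove them here. The regularized self-similar weight comes from Kenig and Merle \cite[Section 6]{KM} and \cite[Section 3]{DJKM}, and has an analog for wave maps \cite{ST}. The idea of excluding self-similar solutions by a change of variables and unique continuation is from \cite[Section 6]{KM}. The use of a second virial identity is due to Jia and Kenig \cite{JK}. Lemma \ref{lm:regular} is from \cite[Section 3]{DKM11}, and the exclusion of speed one by a Pohozaev identity is from \cite[Lemma 2.6]{DKM12}. Identifying bubbles as weak limits is the classical method in elliptic and geometric problems \cite{Struwe,ST}, and weak limits are also used for \eqref{eq:main} in \cite{CHS3}. The only results we quote are the five standard facts in \S\ref{ss:quoted}.

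The paper is arranged as follows.
\begin{itemize}
\item Section \ref{s:prelim} lists the quoted results and treats the exterior of the cone.
\item Section \ref{s:morawetz} proves the Morawetz estimate.
\item Section \ref{s:times} excludes self-similar limits and selects the times $t_n$.
\item Section \ref{s:solitons} extracts the solitons.
\item Section \ref{s:outgoing} proves the linear estimate for the outgoing piece.
\item Sections \ref{s:blowup} and \ref{s:global} complete the proof in Cases I and II.
\end{itemize}

\section{Preliminaries}\label{s:prelim}

Constants may depend on $d$ and on the bound \eqref{eq:bounded}. We pass to subsequences without changing notation. We write $\|\cdot\|_{\HH(\Omega)}$ for the energy seminorm in which the integral is taken over $\Omega$, and we set $e(u)=|\nabla_{t,x}u|^2+|u|^{\dual}$. We fix a smooth cutoff $\chi$ with $0\le\chi\le1$, equal to $1$ on $B_2$ and supported in $B_3$. The following cases of H\"older's inequality will be used without comment:
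\[
\|f\|_{L^2(B_R)}\le CR\|f\|_{L^{\dual}(B_R)},\qquad
\|f\nabla\zeta\|_{L^2}\le\|\nabla\zeta\|_{L^d}\|f\|_{L^{\dual}(\supp\nabla\zeta)} .
\]
Note that $\|\nabla\zeta\|_{L^d}$ is invariant under dilations.

\subsection{Quoted results}\label{ss:quoted}
The first three facts form the usual Cauchy theory; see \cite{GV} and \cite[Section 2]{KM}.

\smallskip
\noindent{\bf (C1) Strichartz estimates.} If $2<q\le\infty$, $\frac1q+\frac dr=a$ and $t_0\in I$, then
\[
\sup_{t\in I}\|\vec z(t)\|_{\HH}+\|z\|_{L^q_tL^r_x(\R^d\times I)}\le C_q\big(\|\vec z(t_0)\|_{\HH}+\|(\partial_{tt}-\Delta)z\|_{L^1_tL^2_x(\R^d\times I)}\big).
\]
This includes $(q,r)=(p,2p)$.

\smallskip
\noindent{\bf (C2) Small data theory.} There is $\delta_0>0$ with the following property. If $z$ is a free wave with $\|z\|_{S(I)}\le\delta_0$ and $t_0\in I$, then the solution $w$ of \eqref{eq:main} with $\vec w(t_0)=\vec z(t_0)$ exists on $I$, and
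\[
\|w-z\|_{S(I)}+\sup_{t\in I}\|\vec w(t)-\vec z(t)\|_{\HH}\le C\|z\|_{S(I)}^p .
\]

\noindent{\bf (C3) Finite speed of propagation.} For the linear inhomogeneous equation, the solution in a cone $\{|x-x_0|<R-|t-t_0|\}$ depends only on the data and the source in that cone. If two solutions of \eqref{eq:main} have the same data at time $t_0$ in an open set $\Omega$, then at each time $t$ at which both exist they agree in $\{x:\overline B_{|t-t_0|}(x)\subset\Omega\}$.

\smallskip
The other two facts are elliptic.

\smallskip
\noindent{\bf (E1) Regularity} \cite{BK,Trudinger}. An $H^1_{\rm loc}$ solution of $-\Delta w=F(w)$ in an open subset of $\R^d$ is of class $C^2$.

\smallskip
\noindent{\bf (E2) Profiles for the Sobolev embedding} (\cite{Gerard}; see also \cite[Section 4.2]{KV}). Let $f_n$ be bounded in $\dot H^1(\R^d)$. After extraction, there is an at most countable family of nonzero $\Psi^j\in\dot H^1$, with parameters $(\lambda_n^j,c_n^j)$ satisfying \eqref{eq:ortho}, such that $T_{\lambda_n^j,c_n^j}^{-1}f_n\rightharpoonup\Psi^j$ and
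\[
\sum_j\|\nabla\Psi^j\|_{L^2}^2\le\limsup_n\|\nabla f_n\|_{L^2}^2,\qquad
\|f_n\|_{L^{\dual}}^{\dual}\to\sum_j\|\Psi^j\|_{L^{\dual}}^{\dual}.
\]
If the family is finite or empty, then $f_n-\sum_jT_{\lambda_n^j,c_n^j}\Psi^j\to0$ in $L^{\dual}$.

\smallskip
Since $\|T_{\lambda,c}^{-1}f\|_{L^2}=\lambda^{-1}\|f\|_{L^2}$, the parameters in (E2) satisfy
\begin{equation}\label{eq:smallscale}
\lambda_n^j\to0\ \text{ for every }j,\quad\text{whenever }\|f_n\|_{L^2}\to0 .
\end{equation}

\begin{lemma}\label{lm:weak}
Let $U_n$ be solutions of \eqref{eq:main} on a compact interval $I$, with $\vec U_n$ bounded in $C(I,\HH)$. After extraction, $U_n\to U$ in $C(I,L^2_{\rm loc})$ and $\nabla_{t,x}U_n\rightharpoonup\nabla_{t,x}U$ in $L^2(\R^d\times I)$. The limit solves \eqref{eq:main} in the sense of distributions, and $U(t)\in\dot H^1$ for every $t\in I$.
\end{lemma}

\begin{proof}
The convergence follows from the theorems of Rellich and Ascoli. As $U_n(t)$ is bounded in $L^{\dual}$ and $p<\dual$, we have $F(U_n)\to F(U)$ in $L^1_{\rm loc}$.
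\end{proof}

\subsection{The exterior of the cone}
In Case II we put $t_\ast=\infty$.

\begin{lemma}\label{lm:exterior}
In Case II, $\int_{|x|>bt}e(u)\,dx\to0$ as $t\to\infty$, for every $b>1$.
\end{lemma}

\begin{proof}
The data $(1-\chi(x/R))\vec u(0)$ tend to $0$ in $\HH$ as $R\to\infty$. By (C1)--(C3), so does $\sup_{t\ge0}\int_{|x|>3R+t}e(u)\,dx$.
\end{proof}

In Case I we replace $u(x,t)$ by $u(x,T_+-t)$ and put $t_\ast=0$. Thus $u$ is defined for $0<t\le T_+$ and blows up as $t\downarrow0$. Since $\partial_tu$ is bounded in $L^2$ and $\partial_{tt}u$ is bounded in $\dot H^{-1}$, $\vec u(t)$ has a weak limit $\vec v_0$ in $\HH$ as $t\downarrow0$. Let $v$ be the local solution of \eqref{eq:main} with $\vec v(0)=\vec v_0$.

\begin{lemma}\label{lm:regular}
In Case I, there is $\eps_0>0$ such that
\begin{equation}\label{eq:concentration}
\int_{B_{3t}(x_\ast)}e(u)(x,t)\,dx\ge\eps_0\qquad\text{for all }x_\ast\in\mathcal S,\ 0<t\le T_+ .
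\end{equation}
In particular $\mathcal S$ is finite. For each $x_\ast\in\mathcal S$ there is $r_\ast>0$ such that $u=v$ for $0<t<|x-x_\ast|<r_\ast$.
\end{lemma}

\begin{proof}
If the integral in \eqref{eq:concentration} is small, then $\chi((x-x_\ast)/t)\vec u(t)$ is small in $\HH$. The solution with these data at time $t$ lies in $S(\R)$ and equals $u$ in $B_t(x_\ast)\times(0,t]$, so $x_\ast\notin\mathcal S$. This proves \eqref{eq:concentration}. Letting $t\to0$ and using \eqref{eq:bounded}, we see that $\mathcal S$ is finite.

Take $x_\ast=0$. Choose $r_\ast$ so that $\mathcal S\cap B_{2r_\ast}=\{0\}$ and both $u$ and $v$ exist on $(0,r_\ast]$. Let $0<\rho<|x_0|<r_\ast$, and put $K_\tau=\{|x-x_0|<\rho-t,\ 0<t<\tau\}$. The compact ball $\overline B_\rho(x_0)$ does not meet $\mathcal S$, so $\|u\|_{S(K_\rho)}<\infty$, where $S(K)$ denotes the $L^p_tL^{2p}_x$ norm on $K$. Write Duhamel's formula for $u-v$ from time $s$ and let $s\downarrow0$. The free term tends weakly to $0$. By (C3), $u-v$ agrees in $K_\rho$ with the solution of the linear equation with zero data and source $\mathbf 1_{K_\rho}(F(u)-F(v))$. Hence (C1) gives
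\[
\|u-v\|_{S(K_\tau)}\le C\big(\|u\|_{S(K_\tau)}+\|v\|_{S(K_\tau)}\big)^{p-1}\|u-v\|_{S(K_\tau)} .
\]
So $u=v$ in $K_\tau$ for small $\tau$, and then in $K_\rho$ by (C3). These cones cover the region $0<t<|x|<r_\ast$.
\end{proof}

In Case I we now fix a singular point and translate it to the origin. Lemmas \ref{lm:exterior} and \ref{lm:regular}, and the continuity of $\vec v$ at $t=0$, give in both cases
\begin{equation}\label{eq:H}
\lim_{t\to t_\ast}\int_{bt<|x|<b't}e(u)\,dx=0\qquad\text{for all }1<b<b' .
\end{equation}
Sections \ref{s:morawetz}--\ref{s:outgoing} use only \eqref{eq:bounded} and \eqref{eq:H}, so they treat the two cases together.

\section{A Morawetz estimate without energy flux}\label{s:morawetz}

Let $\Lambda=t\partial_t+x\cdot\nabla+a$ be the generator of the scaling, and put
\[
M(t)=\frac1{t^2}\int_{|x|<2t}(\Lambda u)^2\,dx .
\]
By \eqref{eq:bounded}, $M$ is bounded.

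\begin{prop}\label{pr:morawetz}
There is a sequence $\mu_n\to t_\ast$ such that $\displaystyle\int_{\mu_n}^{3\mu_n}M(t)\,\frac{dt}t\to0$.
\end{prop}

\begin{proof}
Let $\LL=\frac12\big((\partial_tu)^2-|\nabla u|^2\big)+\frac1{\dual}|u|^{\dual}$. Multiply \eqref{eq:main} by $\Lambda u$. Since $\nabla_{t,x}\Lambda=(\Lambda+1)\nabla_{t,x}$ and $2(a+1)=\dual a=d$, we get
\begin{equation}\label{eq:current}
\partial_t\big(\partial_tu\,\Lambda u-t\LL\big)-\opdiv\big(\nabla u\,\Lambda u+x\LL\big)=-\LL .
\end{equation}
This holds in the sense of distributions. To see it, mollify in $x$ and use that $F(u)\in L^1_tL^2_x$ on compact time intervals, which also justifies the chain rule for $|u|^{\dual}$.

Let $\Omega$ and $W$ be smooth functions supported in $|x|\le2t$ and homogeneous in $(x,t)$ of degrees $-1$ and $-3$. By \eqref{eq:current} and Euler's relation,
\begin{align}
\frac d{dt}\int\Omega\,\big(\partial_tu\,\Lambda u-t\LL\big)\,dx&=\int\big(\partial_t\Omega\,\partial_tu-\nabla\Omega\cdot\nabla u\big)\Lambda u\,dx,\label{eq:id1}\\
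\frac d{dt}\int tWu^2\,dx&=2\int Wu\,\Lambda u\,dx .\label{eq:id2}
\end{align}
Fix $\eps\in(0,1)$. Let $\theta$ be a smooth function of $x/t$ with values in $[0,1]$, equal to $1$ for $|x/t|^2\le1+\frac\eps4$ and to $0$ for $|x/t|^2\ge1+\frac\eps2$. Put $\omega=\big((1+\eps)t^2-|x|^2\big)^{-1/2}$. On the support of $\theta$ we have
\[
2^{-1/2}\le t\omega\le(2/\eps)^{1/2},\qquad
\partial_t\omega\,\partial_tu-\nabla\omega\cdot\nabla u=-\omega^3\big(\Lambda u-au+\eps t\,\partial_tu\big).
\]
Define
\[
I(t)=\int\theta\Big(\omega\big(\partial_tu\,\Lambda u-t\LL\big)-\frac a2\,t\omega^3u^2\Big)dx .
\]
Then $|I(t)|\le C_\eps$, and \eqref{eq:id1}--\eqref{eq:id2} with $\Omega=\theta\omega$ and $W=\theta\omega^3$ give
\[
I'(t)=-\int\theta\omega^3\Lambda u\,\big(\Lambda u+\eps t\,\partial_tu\big)\,dx+\int\omega\big(\partial_t\theta\,\partial_tu-\nabla\theta\cdot\nabla u\big)\Lambda u\,dx .
\]
By \eqref{eq:H}, the last integral is $o(1/t)$ as $t\to t_\ast$, with $\eps$ fixed. In the first integral we use
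\[
\Lambda u\,(\Lambda u+\eps t\,\partial_tu)\ge\tfrac12(\Lambda u)^2-\tfrac12\eps^2t^2(\partial_tu)^2,\qquad \eps^2t^2\omega^3\le C\sqrt\eps/t .
\]
The region where $\theta\neq1$ contributes $o(1)$ to $M(t)$, again by \eqref{eq:H}. Therefore
\[
M(t)\le-2^{5/2}\,tI'(t)+C\sqrt\eps+o(1)\qquad(t\to t_\ast),
\]
with $C$ independent of $\eps$. Integrate against $dt/t$ over $[T,3^NT]$, which is a union of $N$ intervals of the form $[\mu,3\mu]$, and let $T\to t_\ast$. We obtain
\[
\liminf_{\mu\to t_\ast}\int_\mu^{3\mu}M(t)\,\frac{dt}t\le\frac{C_\eps}N+C\sqrt\eps .
\]
Now let $N\to\infty$, and then $\eps\to0$.
\end{proof}

\section{Self-similar limits and the choice of times}\label{s:times}

\subsection{There is no self-similar limit}

\begin{lemma}\label{lm:selfsimilar}
Let $\Psi\in\dot H^1(\R^d)$ vanish outside $B_1$. If $t^{-a}\Psi(x/t)$ solves \eqref{eq:main} in the sense of distributions for $1<t<3$, then $\Psi=0$.
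\end{lemma}

\begin{proof}
\emph{Step 1: a conformal change of variables.} In the variable $y=x/t\in B_1$, the equation reads
\[
-\Big(\sum_{i,j}(\delta_{ij}-y_iy_j)\partial_{ij}-d\,y\cdot\nabla\Big)\Psi+\frac{d(d-2)}4\Psi=F(\Psi).
\]
The operator in parentheses is the Laplacian of the upper hemisphere of $\mathbb S^d$, written as a graph over $B_1$. So the left side is the conformal Laplacian of $\Psi$. By stereographic projection, the function
\[
\psi(\xi)=\Big(\frac2{1+|\xi|^2}\Big)^a\Psi(y),\qquad y=\frac{2\xi}{1+|\xi|^2},
\]
is an $H^1_{\rm loc}$ solution of $-\Delta\psi=F(\psi)$ in $B_1$. It is $C^2$ there by (E1).

Write $r=|\xi|$ and $s=1-r$. Near $r=1$ we have $1-|y|\simeq s^2$ and $d|y|/dr\simeq s$. Since $\Psi\in H_0^1(B_1)$, Hardy's inequality gives $\Psi/(1-|y|)\in L^2(B_1)$. Changing variables, we find
\begin{equation}\label{eq:weighted}
\int_{B_1}\Big(\frac{(\partial_r\psi)^2}{s}+\frac{\psi^2}{s^3}\Big)d\xi<\infty .
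\end{equation}

\emph{Step 2: $\psi\in H_0^1(B_1)$.} Let $\zeta_\eps$ be a radial cutoff with values in $[0,1]$, equal to $1$ for $s\ge2\eps$ and to $0$ for $s\le\eps$, with $|\nabla\zeta_\eps|\le C/\eps$. The Pohozaev identity in $B_r$, obtained with the multiplier $\xi\cdot\nabla\psi+a\psi$, is
\[
\int_{|\xi|=r}\Big(\frac12|\nabla\psi|^2-\frac1{\dual}|\psi|^{\dual}\Big)=\int_{|\xi|=r}\Big((\partial_r\psi)^2+\frac ar\,\psi\,\partial_r\psi\Big).
\]
Integrate it in $r$ against $\zeta_\eps$, and also test the equation with $\zeta_\eps\psi$. By \eqref{eq:weighted},
\[
\int\zeta_\eps\Big(\frac12|\nabla\psi|^2-\frac1{\dual}|\psi|^{\dual}\Big)=O(1),\qquad
\int\zeta_\eps\big(|\nabla\psi|^2-|\psi|^{\dual}\big)=O(1)
\]
as $\eps\to0$. Since $\dual\ne2$, it follows that $\nabla\psi\in L^2(B_1)$. As $\psi/s\in L^2$, we have $\zeta_\eps\psi\to\psi$ in $H^1(B_1)$.

\emph{Step 3: unique continuation.} Extend $\psi$ by zero. For $\varphi\in C_c^\infty(\R^d)$, testing with $\zeta_\eps\varphi$ gives
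\[
\Big|\int\zeta_\eps\big(\nabla\psi\cdot\nabla\varphi-F(\psi)\varphi\big)\Big|\le\frac C\eps\int_{\eps<s<2\eps}|\partial_r\psi|\le C\Big(\int_{\eps<s<2\eps}\frac{(\partial_r\psi)^2}s\Big)^{1/2}\to0 .
\]
Thus $-\Delta\psi=F(\psi)$ in all of $\R^d$. By (E1), $\psi\in C_c^2(\R^d)$, and so $|\Delta\psi|\le C|\psi|$. We finish with the classical Carleman estimate for a linear weight. For $h=e^{\tau\xi_1}\psi$ we have
\[
e^{\tau\xi_1}\Delta\psi=(\Delta+\tau^2)h-2\tau\partial_1h,
\]
and the two terms on the right are orthogonal in $L^2$. With Poincar\'e's inequality we get
$2\tau\|\partial_1h\|_{L^2}\le C\|h\|_{L^2}\le C'\|\partial_1h\|_{L^2}$, where $C'$ is independent of $\tau$. Taking $\tau$ large gives $\psi=0$.
\end{proof}

\subsection{The virial identity and the times $t_n$}
Define the continuous, bounded, scale invariant quantities
\[
k(t)=\int_{|x|<2t}\Big(\partial_tu+\frac xt\cdot\nabla u\Big)^2dx,\qquad
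V(t)=\int_{|x|<2t}\big(|\nabla u|^2-(\partial_tu)^2-|u|^{\dual}\big)\,dx .
\]

\begin{prop}\label{pr:times}
There is a sequence $t_n\to t_\ast$ such that
\begin{equation}\label{eq:times}
\frac{\|u(t_n)\|_{L^2(B_{3t_n})}}{t_n}\to0,\qquad
\sup_{0<h\le t_n/2}\frac1h\int_{t_n}^{t_n+h}k(t)\,dt\to0,\qquad
\limsup_nV(t_n)\le0 .
\end{equation}
\end{prop}

\begin{proof}
Take $\mu_n$ from Proposition \ref{pr:morawetz}, and let $U_n(x,t)=\mu_n^au(\mu_nx,\mu_nt)$ for $1\le t\le3$. Let $U$ be the limit given by Lemma \ref{lm:weak}. It vanishes for $|x|>t$ by \eqref{eq:H}. Since $\Lambda U_n\to0$ in $L^2(\{|x|<2t,\ 1<t<3\})$, we have $\Lambda U=0$. Hence $U=t^{-a}\Psi(x/t)$ with $\Psi=U(1)$, and Lemma \ref{lm:selfsimilar} shows that
\begin{equation}\label{eq:L2small}
U_n\to0\quad\text{in }C([1,3],L^2_{\rm loc}).
\end{equation}
Put $k_n(t)=k(\mu_nt)$ and $V_n(t)=V(\mu_nt)$. By \eqref{eq:L2small} and the convergence of $\Lambda U_n$, we have $\int_1^3k_n\to0$. Multiplying the equation by $\chi(x/3)U_n$ and using \eqref{eq:H} and \eqref{eq:L2small}, we get
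\[
\frac d{dt}\int\chi(x/3)\,U_n\partial_tU_n\,dx=-V_n(t)+o(1)
\]
uniformly on $[1,3]$. By \eqref{eq:L2small} again, $\int_1^tV_n\to0$ uniformly on $[1,3]$.

We can therefore choose $L_n\to\infty$ and $\sigma_n\to0$ such that
\[
G_n(t):=\int_1^t(L_nk_n+V_n)\qquad\text{satisfies}\qquad\max_{[1,3]}|G_n|<\sigma_n .
\]
As in the rising sun lemma, let $\tau_n$ be a maximum point of $G_n(t)-\sigma_nt$ on $[1,3]$. Comparison with $t=1$ shows that $\tau_n<2$. Maximality then gives
\[
\frac1h\int_{\tau_n}^{\tau_n+h}(L_nk_n+V_n)\le\sigma_n\qquad(0<h\le1).
\]
Since $|V_n|\le C$, the averages of $k_n$ over these intervals are at most $(C+\sigma_n)/L_n$. Since $k_n\ge0$, letting $h\to0$ gives $V_n(\tau_n)\le\sigma_n$. Together with \eqref{eq:L2small}, this proves \eqref{eq:times} for $t_n=\mu_n\tau_n$.
\end{proof}

\section{Decomposition along the sequence of times}\label{s:solitons}

\begin{lemma}\label{lm:traveling}
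Let $|\ell|\le1$, and let $\Psi\in\dot H^1(\R^d)$ be a nonzero solution of
\begin{equation}\label{eq:traveling}
(\ell\cdot\nabla)^2\Psi-\Delta\Psi=F(\Psi).
\end{equation}
Then $|\ell|<1$, $\Psi=Q_\ell(\cdot,0)$ for a stationary solution $Q$, and $\|\nabla\Psi\|_{L^2}\ge c$, where $c>0$ depends only on $d$.
\end{lemma}

\begin{proof}
Let $N\in\{d-1,d\}$, and suppose that $-\Delta w=F(w)$ in $\R^N$, with $\nabla w\in L^2$ and $w\in L^{\dual}$. By (E1), $w$ is $C^2$ (if $N=d-1$, add a dummy variable). Multiply the equation by $\chi(x/R)w$ and by $\chi(x/R)x_i\partial_iw$, and let $R\to\infty$. The errors tend to $0$; for the first multiplier, note that $\nabla(\chi(\cdot/R))$ stays bounded in $L^d(\R^N)$. We obtain
\begin{equation}\label{eq:pohozaev}
\int|\nabla w|^2=\int|w|^{\dual},\qquad
\int(\partial_iw)^2=\int\Big(\frac12|\nabla w|^2-\frac1{\dual}|w|^{\dual}\Big)=\frac1d\int|\nabla w|^2 .
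\end{equation}
If $N=d-1$, summing over $i$ shows that $w=0$.

We may assume $\ell=|\ell|e_1$. If $|\ell|=1$, then almost every slice $\Psi(x_1,\cdot)$ is such a function $w$ on $\R^{d-1}$, so $\Psi=0$. Hence $|\ell|<1$, and $\Psi(x)=Q(\gamma x_1,x')$ with $\gamma=(1-|\ell|^2)^{-1/2}$ and $Q$ stationary. By \eqref{eq:pohozaev},
$\|\partial_1\Psi\|_{L^2}^2=\frac\gamma d\|\nabla Q\|_{L^2}^2$. Finally, $\|\nabla Q\|_{L^2}$ is bounded below by the first identity in \eqref{eq:pohozaev} and Sobolev's inequality.
\end{proof}

Let $Y(x)=x/\max(1,|x|)$. Since $|Y|\le1$, the bilinear form
\[
D(f,h)=\int\nabla f\cdot\nabla h-(Y\cdot\nabla f)(Y\cdot\nabla h)\,dx,\qquad D(f)=D(f,f),
\]
is nonnegative. We call a bounded sequence $h_n$ in $\dot H^1$ \emph{outgoing} if
\begin{equation}\label{eq:outgoing}
\|h_n\|_{L^{\dual}}\to0,\qquad D(h_n)\to0,\qquad \|\nabla h_n\|_{L^2(|x|>b)}\to0\ \text{ for every }b>1 .
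\end{equation}

\begin{prop}\label{pr:decomp}
Let $t_n$ satisfy \eqref{eq:times}, and let $u_n(x,t)=t_n^au(t_nx,t_nt)$. After extraction,
\[
\chi\,\vec u_n(1)=\sum_{j=1}^JT_{\lambda_n^j,c_n^j}\vec Q^j_{\ell_j}(0)+(h_n,-Y\cdot\nabla h_n)+o_{\HH}(1),
\]
where $0\le J<\infty$, $\lambda_n^j\to0$, $c_n^j\to\ell_j$, $|\ell_j|<1$, the parameters satisfy \eqref{eq:ortho}, and $h_n$ is outgoing.
\end{prop}

\begin{proof}
Write $(f_n,g_n)=\chi\,\vec u_n(1)$. By \eqref{eq:H},
\begin{equation}\label{eq:fext}
\int_{|x|>b}|\nabla f_n|^2+g_n^2+|f_n|^{\dual}\to0\qquad\text{for every }b>1 .
\end{equation}
In particular $(x-Y)\cdot\nabla f_n\to0$ in $L^2$. By continuity of $k$, \eqref{eq:times} gives $k(t_n)\to0$. Hence \eqref{eq:times} and \eqref{eq:fext} yield
\begin{equation}\label{eq:fn}
\|f_n\|_{L^2}\to0,\qquad\|g_n+Y\cdot\nabla f_n\|_{L^2}\to0,\qquad
\limsup_n\big(D(f_n)-\|f_n\|_{L^{\dual}}^{\dual}\big)\le0 .
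\end{equation}

\emph{Step 1: every profile is a traveling wave.} Apply (E2) to $f_n$. Consider one profile $\Psi$, with parameters $(\lambda_n,c_n)$. By \eqref{eq:smallscale}, $\lambda_n\to0$. By \eqref{eq:fext} and $\Psi\ne0$, we may assume $c_n\to\ell$ with $|\ell|\le1$. Apply Lemma \ref{lm:weak} to
\[
U_n(x,t)=\lambda_n^au_n(c_n+\lambda_nx,1+\lambda_nt),\qquad0\le t\le1 .
\]
The limit $U$ satisfies $U(0)=\Psi$. For every $R$ and all large $n$,
\[
\int_0^1\int_{B_R}\Big(\partial_tU_n+\frac{c_n+\lambda_nx}{1+\lambda_nt}\cdot\nabla U_n\Big)^2dx\,dt\le\frac1{\lambda_nt_n}\int_{t_n}^{t_n+\lambda_nt_n}k(t)\,dt,
\]
and the right side tends to $0$ by \eqref{eq:times}. So $\partial_tU+\ell\cdot\nabla U=0$, that is, $U=\Psi(x-t\ell)$. Since $U$ solves \eqref{eq:main}, $\Psi$ solves \eqref{eq:traveling}.

By Lemma \ref{lm:traveling} and (E2), there are only finitely many profiles, and they have the form $\Psi^j=Q^j_{\ell_j}(\cdot,0)$ with $|\ell_j|<1$. Put
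\[
\Psi_n^j=T_{\lambda_n^j,c_n^j}\Psi^j,\qquad h_n=f_n-\sum_{j=1}^J\Psi_n^j .
\]
Then $h_n\to0$ in $L^{\dual}$. Each $\Psi_n^j$ concentrates at the point $\ell_j\in B_1$, so \eqref{eq:fext} gives the third condition in \eqref{eq:outgoing}. As $Y$ is bounded and continuous and $Y(\ell_j)=\ell_j$, we also have
\begin{equation}\label{eq:freeze}
\big\|\,|Y-\ell_j|\,\nabla\Psi_n^j\big\|_{L^2}\to0 .
\end{equation}
By \eqref{eq:fn} and \eqref{eq:freeze}, $g_n=-\sum_j\ell_j\cdot\nabla\Psi_n^j-Y\cdot\nabla h_n+o_{L^2}(1)$. This is the stated decomposition, because $\partial_tQ_\ell=-\ell\cdot\nabla Q_\ell$.

\emph{Step 2: $D(h_n)\to0$.} By \eqref{eq:freeze} and \eqref{eq:traveling}, every bounded sequence $\varphi_n$ in $\dot H^1$ satisfies
\[
D(\Psi_n^j,\varphi_n)=\int F(\Psi_n^j)\varphi_n\,dx+o(1).
\]
For $\varphi_n=h_n$ this tends to $0$. For $\varphi_n=f_n$ it tends to $\|\Psi^j\|_{L^{\dual}}^{\dual}$, by the weak convergence in (E2). Therefore, using (E2) once more,
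\[
D(h_n)=D(f_n)-\sum_jD(\Psi_n^j,f_n)-\sum_jD(\Psi_n^j,h_n)=D(f_n)-\|f_n\|_{L^{\dual}}^{\dual}+o(1).
\]
The claim follows from \eqref{eq:fn} and $D\ge0$.
\end{proof}

\section{A linear estimate for outgoing waves}\label{s:outgoing}

\begin{lemma}\label{lm:outgoing}
Let $h_n$ be outgoing, and let $\phi_n$ be the free wave with $\vec\phi_n(1)=(h_n,-Y\cdot\nabla h_n)$. Then, for every $\eta>0$,
\[
\sup_{t\ge1}\|\vec\phi_n(t)\|_{\HH(\{||x|-t|\ge\eta\})}\to0\qquad\text{and}\qquad\|\phi_n\|_{S([1,\infty))}\to0 .
\]
\end{lemma}

\begin{proof}
\emph{Step 1: reduction to waves supported in the cone.} By \eqref{eq:outgoing}, cutting $h_n$ off between the radii $1+\delta$ and $1+2\delta$ changes it by $o(1)$ in $\dot H^1$, for each fixed $\delta>0$. By a diagonal argument there are $R_n\to1$, $R_n>1$, and $\tilde h_n=h_n+o_{\dot H^1}(1)$ supported in $\overline B_{R_n}$. On this ball $|Y-x/R_n|\le R_n-1$. By (C1), and after a time translation by $R_n-1$, it suffices to prove the two claims on $[R_n,\infty)$ for the free wave with data
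\[
\vec\phi_n(R_n)=\Big(\tilde h_n,\,-\frac x{R_n}\cdot\nabla\tilde h_n\Big).
\]
This wave is supported in $|x|\le t$ for $t\ge R_n$. Write $x\cdot\nabla\tilde h_n=\opdiv(x\tilde h_n)-d\,\tilde h_n$, and use the compact support and the embedding $L^{2d/(d+2)}\subset\dot H^{-1}$. We see that $\vec\phi_n(R_n)\to0$ in $L^2\times\dot H^{-1}$. This norm is conserved, so
\begin{equation}\label{eq:mass}
\sup_t\|\phi_n(t)\|_{L^2}\to0 .
\end{equation}

\emph{Step 2: the dilation law.} Put
\[
P_n=t|\nabla_{t,x}\phi_n|^2+2\,\partial_t\phi_n\;x\cdot\nabla\phi_n
=t\Big(\partial_t\phi_n+\frac xt\cdot\nabla\phi_n\Big)^2+t\Big(|\nabla\phi_n|^2-\Big(\frac xt\cdot\nabla\phi_n\Big)^2\Big).
\]
The quantity $\int P_n+(d-1)\phi_n\partial_t\phi_n\,dx$ is constant in time. This follows from conservation of energy and the identities, valid for compactly supported free waves,
\[
\frac d{dt}\int2\,\partial_t\phi\;x\cdot\nabla\phi=\int(d-2)|\nabla\phi|^2-d(\partial_t\phi)^2,\qquad
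\frac d{dt}\int\phi\,\partial_t\phi=\int(\partial_t\phi)^2-|\nabla\phi|^2 .
\]
At $t=R_n$ we have $\int P_n\,dx=R_nD(h_n)+o(1)\to0$. Hence, by \eqref{eq:mass},
\begin{equation}\label{eq:P}
\sup_{t\ge R_n}\int P_n(x,t)\,dx\to0 .
\end{equation}
The first expression for $P_n$ gives $P_n\ge(t-|x|)|\nabla_{t,x}\phi_n|^2$. As $\phi_n$ is supported in $|x|\le t$, the first claim follows.

\emph{Step 3: the Strichartz norm.} We show that
\begin{equation}\label{eq:potential}
\sup_{t\ge R_n}\|\phi_n(t)\|_{L^{\dual}}\to0 .
\end{equation}
If not, (E2) provides, along a subsequence, times $s_n\ge R_n$ and parameters with $T_{\lambda_n,c_n}^{-1}\phi_n(s_n)\rightharpoonup\Psi\ne0$. By \eqref{eq:mass} and \eqref{eq:smallscale}, $\lambda_n\to0$. By the support property we may assume $c_n/s_n\to\ell$ with $|\ell|\le1$. The second expression for $P_n$ gives
\[
0\le|\nabla\phi_n|^2-\Big(\frac x{s_n}\cdot\nabla\phi_n\Big)^2\le P_n\qquad\text{at }t=s_n .
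\]
Integrate over $B_{R\lambda_n}(c_n)$, where $x/s_n\to\ell$ uniformly. By \eqref{eq:P} and weak lower semicontinuity,
\[
\int_{B_R}|\nabla\Psi|^2-(\ell\cdot\nabla\Psi)^2\,dx=0\qquad\text{for every }R .
\]
So $\Psi$ is constant in the directions orthogonal to $\ell$, which is impossible for a nonzero function in $L^{\dual}$. This proves \eqref{eq:potential}.

Since $d\le5$, we can choose $q\in(2,p)$. With $r$ as in (C1), H\"older's inequality gives, on $[R_n,\infty)$,
\[
\|\phi_n\|_{L^p_tL^{2p}_x}\le\|\phi_n\|_{L^q_tL^r_x}^{q/p}\,\|\phi_n\|_{L^\infty_tL^{\dual}_x}^{1-q/p}.
\]
The first factor is bounded by (C1), and the second tends to $0$ by \eqref{eq:potential}.
\end{proof}

We return to the original scale, keeping the same letters for the rescaled parameters and waves. Choose $\eta\in(0,\frac12)$ so that $|\ell_j|<\beta:=1-2\eta$ for all $j$, and define the shells
\[
A_n(t)=\big\{x:\ \big||x|-t\big|<\eta t_n\big\}.
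\]

\begin{corollary}\label{cor:summary}
There are a monotone sequence $t_n\to t_\ast$, traveling waves $Q^j_{\ell_j}$ $(1\le j\le J)$, and parameters satisfying \eqref{eq:ortho}, $\lambda_n^j/t_n\to0$, $c_n^j/t_n\to\ell_j$ and $c_n^j\in B_{\beta t_n}$, as well as free waves $\phi_n$ of bounded energy, such that
\begin{gather}
\chi(x/t_n)\,\vec u(t_n)=\vec b_n+\vec\phi_n(t_n)+o_{\HH}(1),\label{eq:S1}\\
\vec b_n=\sum_{j=1}^JT_{\lambda_n^j,c_n^j}\vec Q^j_{\ell_j}(0)+o_{\HH}(1),\qquad\supp\vec b_n\subset B_{(1-\eta)t_n},\label{eq:S2}\\
\|\phi_n\|_{S([t_n,\infty))}\to0,\qquad\sup_{t\ge t_n}\|\vec\phi_n(t)\|_{\HH(\R^d\setminus A_n(t))}\to0 .\label{eq:S3}
\end{gather}
\end{corollary}

\begin{proof}
Combine Propositions \ref{pr:times} and \ref{pr:decomp} with Lemma \ref{lm:outgoing}. For $\vec b_n$, take the sum of the traveling waves multiplied by $\zeta(x/t_n)$, where $\zeta\in C_c^\infty(B_{1-\eta})$ equals $1$ on $B_\beta$.
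\end{proof}

It remains to show that $\phi_n$ tends to $0$ in Case I, and that it converges in Case II.

\section{Conclusion of the proof in the finite time blow-up case}\label{s:blowup}

Here $t_n\downarrow0$. Let $z$ be the free wave with $\vec z(0)=\vec v_0$, and put
\[
\vec g_n=\chi(x/t_n)\,\vec u(t_n)+\big(1-\chi(x/t_n)\big)\vec v(t_n).
\]
By Lemma \ref{lm:regular}, $\vec g_n=\vec u(t_n)$ in $B_{r_\ast}$. The second term in $\vec g_n$ tends to $\vec v_0$ in $\HH$, and so does $\vec z(t_n)$. Thus \eqref{eq:S1} gives
\begin{equation}\label{eq:gn}
\vec g_n-\vec b_n=\vec z(t_n)+\vec\phi_n(t_n)+o_{\HH}(1).
\end{equation}

Fix $\delta\in(0,r_\ast/2)$ so small that $\|z\|_{S([0,\delta])}<\delta_0$. Let $w_n$ be the solution of \eqref{eq:main} with $\vec w_n(t_n)=\vec g_n-\vec b_n$. By \eqref{eq:gn}, \eqref{eq:S3}, (C1) and (C2), it exists on $[t_n,\delta]$ for large $n$, and
\[
\limsup_n\big\|\vec w_n(\delta)-\vec z(\delta)-\vec\phi_n(\delta)\big\|_{\HH}\le C\|z\|_{S([0,\delta])}^p .
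\]
At time $t_n$, the data of $w_n$ and $u$ agree for $(1-\eta)t_n<|x|<r_\ast$. By (C3), $\vec w_n(\delta)=\vec u(\delta)$ in $A_n(\delta)$. The measure of $A_n(\delta)$ tends to $0$, so the fixed element $\vec u(\delta)-\vec z(\delta)$ of $\HH$ has vanishing energy there. On the other hand, by \eqref{eq:S3}, $A_n(\delta)$ carries all the energy of $\phi_n(\delta)$ up to $o(1)$. Hence
\[
\limsup_n\|\vec\phi_n(t_n)\|_{\HH}=\limsup_n\|\vec\phi_n(\delta)\|_{\HH(A_n(\delta))}\le C\|z\|_{S([0,\delta])}^p .
\]
Letting $\delta\to0$, we obtain $\vec\phi_n(t_n)\to0$ in $\HH$. So $\vec g_n=\vec v_0+\vec b_n+o_{\HH}(1)$.

If $J$ were $0$, then $\vec g_n$ would converge in $\HH$, and $\int_{B_{3t_n}}e(u)(x,t_n)\,dx$ would tend to $0$, contrary to \eqref{eq:concentration}. Hence $J\ge1$. Finally we undo the translation and the reversal of time. The reversal changes the sign of all time derivatives, and so turns $\vec Q_\ell(0)$ into $\vec Q_{-\ell}(0)$. With \eqref{eq:S2}, this proves Case I of Theorem \ref{th:main}.\qed

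\section{Global solutions and the radiation term}\label{s:global}

Here $t_n\uparrow\infty$. By Lemma \ref{lm:exterior} and \eqref{eq:S1},
\begin{equation}\label{eq:global}
\vec u(t_n)=\vec b_n+\vec\phi_n(t_n)+o_{\HH}(1).
\end{equation}
Let $w_n$ be the solution of \eqref{eq:main} with $\vec w_n(t_n)=\vec u(t_n)-\vec b_n$. By \eqref{eq:global}, \eqref{eq:S3}, (C1) and (C2), it exists on $[t_n,\infty)$ for large $n$, and
\begin{equation}\label{eq:wn}
\sup_{t\ge t_n}\|\vec w_n(t)-\vec\phi_n(t)\|_{\HH}\to0 .
\end{equation}
By \eqref{eq:S2} and (C3), $w_n=u$ for $t\ge t_n$ and $|x|>t-\eta t_n$. Therefore
\begin{equation}\label{eq:ext}
\sup_{t\ge t_n}\|\vec u(t)-\vec\phi_n(t)\|_{\HH(\{|x|>t-\eta t_n\})}\to0 .
\end{equation}

Free waves form a Hilbert space under the energy inner product $\langle\cdot,\cdot\rangle$, which may be evaluated at any time. Let $m\ge n$, and evaluate it at time $t_m$. The shell $A_n(t_m)$ lies in the region of \eqref{eq:ext} both for the index $n$ and for the index $m$. So $\vec\phi_n(t_m)$ and $\vec\phi_m(t_m)$ are both close to $\vec u(t_m)$ in that shell, and
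\[
\sup_{m\ge n}\|\vec\phi_m(t_m)-\vec\phi_n(t_m)\|_{\HH(A_n(t_m))}\to0\qquad(n\to\infty).
\]
Outside the shell, $\vec\phi_n(t_m)$ is small by \eqref{eq:S3}. It follows that
\[
\sup_{m\ge n}\big|\langle\phi_m-\phi_n,\phi_n\rangle\big|\to0\qquad(n\to\infty).
\]
Extract a subsequence along which the numbers $\|\phi_n\|$ converge. The identity
\[
\|\phi_m-\phi_n\|^2=\|\phi_m\|^2-\|\phi_n\|^2-2\langle\phi_m-\phi_n,\phi_n\rangle
\]
then shows that $\phi_n$ is a Cauchy sequence. Let $u^L$ be its limit.

We may now replace $\phi_n$ by $u^L$ in \eqref{eq:global}, \eqref{eq:wn} and \eqref{eq:ext}. Then \eqref{eq:global} and \eqref{eq:S2} give \eqref{eq:decompII}. If $J=0$, then $w_n=u$, and \eqref{eq:wn} says that $u$ scatters to $u^L$. Since $\eta t_n\to\infty$, \eqref{eq:ext} gives \eqref{eq:radiation}. This completes the proof of Theorem \ref{th:main} and of Remark \ref{rk:radiation}.\qed

\end{document}
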